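\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nb}{\bar n}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}
\title{Second Law and Exact Luminosities of Rainbow Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In gravity's rainbow, a black hole radiates quanta of energy $E$ at the temperature $T_0\,g(E)/f(E)$. Its thermodynamics is usually obtained by replacing $E$ with a typical value, and its luminosity by geometric optics. We remove both approximations. For static black holes and any monotonic dispersion relation, we prove that the generalized second law holds if and only if each quantum changes the mass by $Ef/g$ and the entropy is that of the undeformed black hole. This excludes the rainbow corrections to the area law. If energies add linearly and $f\neq g$, no entropy function obeys the law. For black strings that satisfy the null energy condition and have a transparent boundary, we show that the emissivity is at least $12-16\ln2$ for photons and $4\ln2-2$ for fermions, and that both constants are optimal. For every $\eta$ and $n$ in the Amelino-Camelia dispersion relation, we then find the exact asymptotic luminosities of the uncharged black string and mass loss rates of the Schwarzschild black hole. Several scaling laws of geometric optics are changed.
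\end{abstract}
\maketitle

\section{Introduction}

Hawking's derivation of black hole radiance \cite{Hawking} involves arbitrarily high frequencies, so it is a natural place to test modified kinematics at the Planck scale. In doubly special relativity \cite{DSR}, a massless particle obeys
\begin{equation}
p=p(E)\equiv\frac{Ef(E)}{g(E)},\qquad f(0)=g(0)=1. \label{MDR}
\end{equation}
A much studied example is the Amelino-Camelia (AC) relation \cite{AC},
\begin{equation}
f=1,\qquad g=\sqrt{1-\eta E^{n}},\qquad n>0 .
\end{equation}
Gravity's rainbow \cite{MS} extends this kinematics to curved spacetime through a metric that depends on $E$. The Hawking temperature $T_0$ then becomes $T_{eff}=T_0g/f$.

To get one temperature from this family, it is customary to fix $E$ by the uncertainty principle or by $E\sim T$. Integrating $dM/T$ then gives a corrected entropy \cite{Ling,Ali,AFK,GimKim}. Mu, Wang and Yang \cite{MWY} did this for all $\eta$ and $n$, for a Schwarzschild black hole and a black string, and found minimum masses for $\eta<0$, $n\geq2$. Extending \cite{ES}, they also computed luminosities by geometric optics. Scalar modes of the rainbow Schwarzschild metric were solved in \cite{Bezerra}. A recent analysis \cite{BJ} stresses that the choice of $E$ is still an outside input, and that greybody factors and the composition law of energies are needed before evaporation can be predicted.

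We show that the second law removes this freedom. It determines both the composition law and the entropy, and no typical energy has to be chosen. The idea that unequal Hawking temperatures allow a perpetuum mobile is due to Dubovsky and Sibiryakov \cite{DS}, who treated two species with different limiting speeds; see also \cite{EFJW}. What we add is a necessary and sufficient condition, with both the entropy and the mass carried by a quantum treated as unknown functions. We then replace geometric optics by exact scattering.

Section \ref{Sec:W} specifies the model and reduces its wave equations to undeformed ones. The second law is treated in section \ref{Sec:T} and the luminosities in section \ref{Sec:L}. We conclude in section \ref{Sec:C}. We use Planck units, $G=c=\hbar=k_B=1$, and quote fluxes per polarization state.

\section{Wave Equation Method}\label{Sec:W}

The rainbow metric of a static black hole can be written as
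\begin{equation}
ds^2=\frac1{g^2}\left[B(r)\,d\tilde t^{\,2}-\frac{dr^2}{B(r)}-C(r)\,h_{ab}dx^adx^b\right],\qquad \tilde t=\frac gf\,t . \label{metric}
\end{equation}
Here $B$ has a simple zero at $r_h$, and $T_0=B'(r_h)/4\pi$. We take $p(E)$ to be smooth and increasing on $(0,E_c)$, with range $(0,p_c)$. All our results are derived within the emission model of \cite{MWY}, which we state as follows.
\begin{enumerate}
\item A mode $e^{-iEt}$ of a free massless field obeys its field equation in the metric (\ref{metric}) at the energy $E$.
\item The modes leaving the horizon are independent of each other and of the incoming radiation. They are thermal, with mean occupation
\begin{equation}
\nb(\chi)=\frac1{e^{\chi}\mp1},\qquad \chi=\frac{E}{T_{eff}}=\frac{p(E)}{T_0}. \label{occ}
\end{equation}
Upper signs refer to bosons and lower signs to fermions.
\item The mass $M$ changes slowly, so fluxes are computed at fixed $M$.
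\end{enumerate}

At fixed $E$, the factor $g^{-2}$ in (\ref{metric}) is a constant and drops out of the massless field equations. Also $e^{-iEt}=e^{-ip\tilde t}$. Hence the greybody factor of a channel $i$ is exactly the undeformed one at the frequency $p(E)$. We call it $\cT_i(p)$ and define
\begin{equation}
\cN(p)=\sum_i\cT_i(p).
\end{equation}
We consider black holes for which $\cN$ is finite, continuous and positive for $p>0$. This includes all the examples below.

Each channel carries $dE/2\pi$ wave packets per unit time. Scattering mixes an incoming packet with a horizon packet, as a beam splitter of transmissivity $\cT_i$ does. A thermal incoming packet of mean occupation $m$ therefore gives a thermal outgoing packet of mean occupation
\begin{equation}
m_i'=m+\cT_i\,[\nb(\chi)-m]. \label{out}
\end{equation}

For the AC relation, the group velocity is
\begin{equation}
v=\frac{dE}{dp}=\frac{(1-\eta E^n)^{3/2}}{1+(n/2-1)\eta E^n}.
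\end{equation}
With $\mu=|\eta|^{-1/n}$, there are four classes.
\begin{enumerate}
\item[(a)] $\eta>0$. Here $E_c=\mu$ and $p_c=\infty$, and $v\simeq2\mu^3/(np^3)$ at large $p$.
\item[(b)] $\eta<0$, $n<2$. Here $E_c=p_c=\infty$. At large $p$ we have $E/p\simeq(p/\mu)^{\gamma-1}$ and $v\simeq\gamma E/p$, where $\gamma=2/(2-n)$.
\item[(c)] $\eta<0$, $n=2$. Here $E_c=\infty$ and $p_c=\mu$.
\item[(d)] $\eta<0$, $n>2$. Now $p(E)$ has a maximum at $E_c=\mu[2/(n-2)]^{1/n}$. As in \cite{MWY}, we keep only the branch $E<E_c$.
\end{enumerate}
The symbol $\simeq$ always means that the ratio of the two sides tends to one.

\section{Second Law for Black Holes in Rainbow Gravity}\label{Sec:T}

Suppose that the state of the black hole is described by $M$ alone, and that it has some differentiable entropy $S(M)$. Energies need not add linearly in doubly special relativity \cite{JV}. We therefore let the absorption or emission of a quantum change $M$ by an unknown amount $\pm\epsilon(E,M)$. We assume only that $\epsilon$ is positive and continuous in $E$, and that $\epsilon/E\to1$ as $E\to0$. The generalized second law \cite{Bek} is the statement
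\begin{equation}
S'(M)\dot M+\dot S_{rad}\geq0\quad\text{for every incoming state}, \label{GSL}
\end{equation}
where $\dot S_{rad}$ is the outgoing minus the incoming flux of von Neumann entropy.

We will show that \emph{eqn.~(\ref{GSL}) holds if and only if}
\begin{equation}
\epsilon(E,M)=\frac{Ef(E)}{g(E)}\qquad\text{and}\qquad S'(M)=\frac1{T_0(M)}. \label{main}
\end{equation}

To prove necessity, choose a compact interval $I\subset(0,E_c)$ and a number $\beta>0$. For $E\in I$, send in thermal packets with $m=\nb(\beta\epsilon)$. For all other energies and all other fields, send in $m=\nb(\chi)$. By (\ref{out}), the latter modes leave in the state in which they came, so they contribute nothing. Since $m$ does not depend on the channel, no net momentum or angular momentum is delivered. The mass changes at the rate
\begin{equation}
\dot M(\beta)=\int_I\frac{dE}{2\pi}\,\cN\,\epsilon\,[\nb(\beta\epsilon)-\nb(\chi)]. \label{Mdot}
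\end{equation}
A thermal mode has the entropy $\sigma(m)=\pm(1\pm m)\ln(1\pm m)-m\ln m$. This function is strictly concave and satisfies $\sigma'(\nb(u))=u$. Hence
\[
\sigma(m_i')-\sigma(m)\leq\beta\epsilon\,(m_i'-m),
\]
with equality only for $m_i'=m$. Summing over channels and integrating over $I$ gives
\begin{equation}
\dot S_{rad}\leq-\beta\dot M(\beta), \label{Clausius}
\end{equation}
with equality only if $\beta\epsilon=\chi$ throughout $I$.

We first use (\ref{Clausius}) at constant mass. The function $\dot M(\beta)$ is continuous. It is nonnegative at $\beta=\min_I\chi/\epsilon$ and nonpositive at $\beta=\max_I\chi/\epsilon$, so it has a zero. At that zero the black hole does not change, and (\ref{GSL}) requires $\dot S_{rad}\geq0$, whatever $S$ may be. Equality must then hold in (\ref{Clausius}), so $\chi/\epsilon$ is constant on $I$. As $I$ is arbitrary, it is constant on $(0,E_c)$. The limit $E\to0$ shows that the constant is $1/T_0$. Thus $\epsilon=p(E)$.

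We next let the mass change. With $\epsilon=p$, eqn.~(\ref{Mdot}) has the sign of $1/T_0-\beta$, and (\ref{Clausius}) gives
\begin{equation}
S'\dot M+\dot S_{rad}\leq(S'-\beta)\,\dot M(\beta).
\end{equation}
If $S'\neq1/T_0$, any positive $\beta$ strictly between $S'$ and $1/T_0$ makes the right side negative. This proves that (\ref{main}) is necessary.

For sufficiency we adapt the argument of Frolov and Page \cite{FP}. Let $\varrho$ be any state of finitely many incoming packets with finite mean occupations. It may be entangled and non-thermal. Let $\varrho'$ be the outgoing state, and let $\varrho_\chi\propto\exp(-\sum\chi\hat N)$. Each beam splitter conserves the total number in its two modes, and these have the same $\chi$. The map $\varrho\mapsto\varrho'$ therefore fixes $\varrho_\chi$. It is completely positive and trace preserving, so it cannot increase the entropy relative to $\varrho_\chi$ \cite{Lindblad}. Written out, this says
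\begin{equation}
S_{vN}(\varrho')-S_{vN}(\varrho)+\sum\chi\left(\langle\hat N\rangle_{\varrho}-\langle\hat N\rangle_{\varrho'}\right)\geq0 .
\end{equation}
When (\ref{main}) holds, the sum equals $\delta M/T_0=\delta S$. This is (\ref{GSL}), and the proof is complete.

In particular, the linear rule $\epsilon=E$ is admissible only if $f=g$. Otherwise a filtered Planckian bath, tuned to keep $M$ constant, loses entropy indefinitely, and no choice of $S(M)$ can compensate. The rule $\epsilon=Ef$ suggested by \cite{JV} is admissible only if $g=1$. Both rules fail for the AC relation whenever $\eta\neq0$.

\subsection{Schwarzschild Black Hole}

Here $T_0=1/8\pi M$. Up to a constant, eqn.~(\ref{main}) gives
\begin{equation}
S=4\pi M^2=\frac A4
\end{equation}
for all rainbow functions, where $A=4\pi r_h^2$.

This conclusion survives if the finite change of mass in one emission is kept. Let $\epsilon$ be independent of $M$. Evaluate $T_0$ in (\ref{occ}) at any intermediate mass $M-\xi\epsilon$, with $0\leq\xi(E,M)\leq1$. Detailed balance between the masses $M$ and $M-\epsilon$ reads
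\begin{equation}
S(M)-S(M-\epsilon)=8\pi p\,(M-\xi\epsilon).
\end{equation}
Dividing by $\epsilon$ and letting $E\to0$ gives $S'=8\pi M$. The equation then becomes $\epsilon(M-\epsilon/2)=p(M-\xi\epsilon)$. The limit $M\to\infty$ gives $\epsilon=p$, and hence $\xi=1/2$. We recover the Parikh--Wilczek exponent \cite{PW}, with $p$ in place of $E$.

The rule $\epsilon=p$ can be interpreted through the running Newton constant $G(E)$ of \cite{MS}. In the coordinates $t/f$ and $r/g$, the horizon radius is $2M/g$ and the quantum has energy $Ef$. If absorption increases this radius by $2G(E)Ef$, then $\epsilon=G(E)fgE$, and (\ref{main}) selects $G(E)=1/g^2$. All probes then agree on the entropy $(A/g^2)/4G(E)$. We do not use this interpretation below.

The prescription of \cite{MWY,GimKim} gives $S'=f/(gT_0)$, evaluated at $p=1/r_h$. It leads to a term proportional to $\eta A^{1-n/2}$, or to $\eta\ln A$ when $n=2$. Such terms violate (\ref{main}). So do those obtained with other typical energies in \cite{Ling,Ali,AFK,BJ}. Modified entropies have also been related to a second law by arguments of Bekenstein's type \cite{AALM,GM}. Our result shows that they cannot be combined with the spectrum (\ref{occ}). It says nothing against ordinary loop corrections, which alter $T_0$ itself.

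\subsection{Static Uncharged Black String}

For the black string of \cite{Lemos},
\begin{equation}
B=\alpha^2r^2-\frac{4M}{\alpha r},\qquad C=r^2,\qquad h_{ab}dx^adx^b=d\theta^2+\alpha^2dz^2. \label{string}
\end{equation}
The mass, the entropy, $\cN$ and all fluxes are now taken per unit length. We have $r_h=(4M)^{1/3}/\alpha$, and (\ref{main}) gives
\begin{equation}
T_0=\frac{3\alpha}{4\pi}(4M)^{1/3},\qquad S=\frac{\pi\alpha r_h^2}{2}.
\end{equation}
This is again a quarter of the area.

Neither black hole has a distinguished mass in (\ref{main}). The minimum masses of \cite{MWY} occur where $1/r_h=p_c$, so that the estimate $p\sim1/r_h$ can no longer be met. Modes with $p<p_c$ are still emitted below those masses, at the rates that we now compute.

\section{Luminosities beyond Geometric Optics}\label{Sec:L}

Two fluxes must be distinguished when the black hole radiates into vacuum. The luminosity $L$ is the flux of $E$. It is the quantity studied in \cite{MWY}, and it does not depend on the rule for $\epsilon$. The mass loss rate $P=-\dot M$ is, by (\ref{main}), the flux of $p$. With $P=Q_0$ and $L=Q_1$,
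\begin{equation}
Q_\lambda=\int_0^{E_c}\frac{dE}{2\pi}\,E^\lambda p^{1-\lambda}\,\cN(p)\,\nb\!\left(\frac p{T_0}\right)
=\int_0^{p_c}\frac{dp}{2\pi}\,v\left(\frac Ep\right)^{\lambda}p\,\cN(p)\,\nb\!\left(\frac p{T_0}\right). \label{Q}
\end{equation}

Let $L_0$ be the undeformed luminosity. Both $v$ and $E/p$ are below one in class (a) and above one in class (b). Therefore, at every mass,
\begin{equation}
L<P<L_0\ \ \text{in class (a)},\qquad L>P>L_0\ \ \text{in class (b)}.
\end{equation}
In class (c), $p\,\cN\nb$ has a positive limit as $E\to\infty$, so
\begin{equation}
L=P=\infty\qquad(\eta<0,\ n=2).
\end{equation}
Each quantum removes a mass less than $\mu$, so the finite mass of a heavy black hole does not regulate this divergence. The AC relation with $\eta<0$, $n=2$ thus needs a separate ultraviolet cutoff, and we do not consider it further.

\subsection{2D Black Hole}

In two dimensions $\cN=1$, so geometric optics is already exact. We use this case to measure how strongly the linear rule $\epsilon=E$ violates the second law.

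Take one boson, a fixed band $0<E<E_1<E_c$, and $T_0\to0$. Put $u=E/T_0$, $\delta=\eta T_0^n/2$ and $\beta T_0=1+b$. To first order, $\chi-\beta E=\delta u^{n+1}-bu$. Define
\begin{equation}
J_k=\int_0^\infty u^k\,\nb(1+\nb)\,du=\Gamma(k+1)\zeta(k).
\end{equation}
The condition $\dot M=0$ gives $b\simeq\delta J_{n+2}/J_2$. The leading deficit in the concavity inequality is $\frac12\nb(1+\nb)(\chi-\beta E)^2$ per mode. Integrating it, we find
\begin{equation}
-\dot S_{rad}\simeq\frac{\eta^2T_0^{2n+1}}{16\pi}\left(J_{2n+2}-\frac{J_{n+2}^2}{J_2}\right).
\end{equation}
This is positive for either sign of $\eta$. For $n=2$ it equals $6\pi^5\eta^2T_0^5/175$. The violation is thus present even when all the relevant quanta lie far below the scale $\mu$.

\subsection{4D Spherically Symmetric Black Hole}

For the Schwarzschild black hole we use the known absorption cross sections $\pi\cN/p^2$ \cite{Page76}. For each spin $s$, $\cN$ depends only on $r_hp$, and it is $O((r_hp)^2)$ at high frequency. At low frequency,
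\begin{equation}
\cN\simeq4(r_hp)^2,\quad \tfrac12(r_hp)^2,\quad \tfrac43(r_hp)^4,\quad \tfrac4{45}(r_hp)^6\qquad\text{for } s=0,\ \tfrac12,\ 1,\ 2 .
\end{equation}
From now on $u=p/T_0$, which here equals $4\pi r_hp$. The function $F_s(u)=\cN\nb$ decays exponentially at large $u$. At small $u$ we have $F_s\simeq A_su^{\nu_s}$, where, in the same order of spins,
\begin{equation}
\nu_s=1,\ 2,\ 3,\ 5,\qquad A_s=\frac1{4\pi^2},\ \frac1{64\pi^2},\ \frac1{192\pi^4},\ \frac1{46080\pi^6}.
\end{equation}

Rainbow effects dominate for $T_0\gg\mu$. If $|\eta|\gg1$, this includes the window $1\ll M\ll1/\mu$, in which each quantum removes only a small fraction of the mass. The limits of (\ref{Q}) as $T_0/\mu\to\infty$ are as follows.
\begin{enumerate}
\item[(a)] The function $p^3v$ is bounded and tends to $2\mu^3/n$. For $s>0$, $F_s/u^2$ is integrable, and dominated convergence gives
\begin{equation}
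P\simeq\frac{8\mu^3M}{n}\int_0^\infty\frac{F_s(u)}{u^2}\,du .
\end{equation}
For $s=0$ this integral diverges logarithmically at $u=0$. The divergence is cut off at $u\sim\mu/T_0$, and the range $p\lesssim\mu$ contributes only $O(\mu^3M)$. Hence
\begin{equation}
P\simeq\frac{2\mu^3M}{\pi^2n}\ln\frac{T_0}{\mu}.
\end{equation}
\item[(b)] Since $v\leq\text{const}\,[1+(p/\mu)^{\gamma-1}]$, dominated convergence gives
\begin{equation}
P\simeq\frac{\gamma}{2\pi}\,\mu^{1-\gamma}\,T_0^{1+\gamma}\int_0^\infty u^\gamma F_s(u)\,du .
\end{equation}
\item[(d)] Every mode has $u\leq p_c/T_0\to0$, so
\begin{equation}
P\simeq\frac{A_s}{2\pi}(8\pi M)^{\nu_s}\int_0^{E_c}p^{\nu_s+1}\,dE .
\end{equation}
\end{enumerate}

An undeformed black hole crosses the window in a time of order $\mu^{-3}$, and the same order is found in class (b). In class (a) the mass decays exponentially, or doubly exponentially if scalars are present. The crossing time is then of order $\mu^{-3}\ln(1/\mu)$ or $\mu^{-3}\ln\ln(1/\mu)$, respectively. The slowdown in the subluminal case noted in \cite{MWY} is therefore only logarithmic once the second law is imposed. In class (d) the lowest spin present controls the time. It is of order $\mu^{-3}\ln(1/\mu)$ for $s=0$ and $\mu^{-\nu_s-2}$ for $s>0$.

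\subsection{4D Cylindrically Symmetric Black Hole}

Consider any metric (\ref{metric}) with $h_{ab}dx^adx^b=d\theta^2+\alpha^2dz^2$, such that $B/C\to\alpha^2$ at infinity and $x=-\int_r^\infty dr/B$ is finite for $r>r_h$. It is conformal to
\begin{equation}
d\tilde t^{\,2}-dx^2-\frac{\alpha^{-2}d\theta^2+dz^2}{a^2(x)},\qquad a^2=\frac{B}{\alpha^2C},\qquad -\infty<x<0. \label{optical}
\end{equation}
We assume that the undeformed metric satisfies the null energy condition. For a null vector $\ell$ in the $t$--$z$ plane, $R_{\mu\nu}\ell^\mu\ell^\nu$ is a positive multiple of $\partial_r(C\partial_rB-B\partial_rC)$. The bracket is positive at the horizon, so it is positive everywhere outside. Hence $a$ increases monotonically from $0$ to $1$.

A luminosity is defined only after a boundary condition is chosen. We use the transparent one, in which a flat half space with $a=1$ is attached at $x=0$, as in \cite{AEMM}. This is well defined for conformally invariant fields, so we treat photons, massless fermions and conformally coupled scalars. With periodic fields, as in \cite{MWY}, the transverse momentum satisfies $k^2=\alpha^2j^2+k_z^2$ with $j\in\mathbb Z$, and
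\begin{equation}
\cN(p)=\sum_j\int_{k<p}\frac{dk_z}{2\pi}\,\cT(p,k). \label{Nstring}
\end{equation}
Geometric optics sets $\cT=1$ here. For $p\gg\alpha$ it gives $\cN\simeq p^2/2\alpha$, which reproduces Stefan's law for a cylinder of circumference $2\pi/\alpha$. (The formula printed in \cite{MWY} is twice as large.)

\subsubsection{Optimal bounds for photons and fermions}

Put $K(x)=\sqrt{p^2-k^2a^2}$ and $c=\sqrt{1-k^2/p^2}$, and let a prime denote $d/dx$. Both photon polarizations obey $\psi''+K^2\psi=0$. Writing $\psi=(\Phi_1+\Phi_2)/\sqrt K$ and $\psi'=i\sqrt K(\Phi_1-\Phi_2)$, we get
\begin{equation}
\Phi'=(iK\sigma_3-\vartheta'\sigma_1)\Phi,\qquad e^{-2\vartheta}=K/p,
\end{equation}
where $\sigma_{1,2,3}$ are the Pauli matrices. The separated Weyl equation in (\ref{optical}) is $\Psi'=(ip\sigma_3+ka\sigma_1)\Psi$. Writing $\Psi=e^{-\vartheta\sigma_2}\Phi$, which preserves the current $\Psi^\dagger\sigma_3\Psi$, we get
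\begin{equation}
\Phi'=(iK\sigma_3+\vartheta'\sigma_2)\Phi,\qquad \tanh2\vartheta=ka/p .
\end{equation}
In both cases $\vartheta(-\infty)=0$ and $0\leq\vartheta'\leq a'/2c^2$.

Let $\varphi=\int_0^xK\,dx$ and $V=e^{i\varphi}\Phi_2$. Let $U=-e^{-i\varphi}\Phi_1$ for photons and $U=ie^{-i\varphi}\Phi_1$ for fermions. Both systems become
\begin{equation}
U'=\vartheta'e^{-2i\varphi}V,\qquad V'=\vartheta'e^{2i\varphi}U . \label{UV}
\end{equation}
The solution that is ingoing at the horizon has $(U,V)\to(0,1)$ as $x\to-\infty$. It satisfies $|V|^2-|U|^2=1$, and $\cT=|V(0)|^{-2}$. From $|U|'\leq\vartheta'\sqrt{1+|U|^2}$ we obtain $|U|\leq\sinh\vartheta$, and so $\cT\geq1/\cosh^2\vartheta(0)$. Explicitly,
\begin{equation}
\tau_s(c)\leq\cT\leq1,\qquad \tau_1=\frac{4c}{(1+c)^2},\qquad \tau_{1/2}=\frac{2c}{1+c}. \label{bound}
\end{equation}
For photons, this step is Visser's bound for a monotonic potential \cite{Visser}.

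Each side of (\ref{bound}) is reached in a limit. At fixed $c$, neither $\vartheta$ nor $\varphi/p$ depends on $p$. With $\varphi$ set to zero, the solution of (\ref{UV}) is $(\sinh\vartheta,\cosh\vartheta)$. Since $|\varphi|\leq p|x|$, Gronwall's inequality gives
\begin{equation}
|V(0)-\cosh\vartheta(0)|\leq\frac{e^{\vartheta(0)}}{c^2}\int_{-\infty}^0a'\,\min\{1,p|x|\}\,dx . \label{low}
\end{equation}
Thus $\cT\to\tau_s$ as $p\to0$, uniformly for $c$ bounded away from zero. As $p\to\infty$, the function $Z(x)=\int_{-\infty}^x\vartheta'e^{-2i\varphi}dx$ stays bounded and tends to zero, by the Riemann--Lebesgue lemma. Then $U(0)=Z(0)V(0)-\int ZV'dx\to0$ by dominated convergence, so $\cT\to1$.

The emissivity $e_s=\int_0^12c\,\cT\,dc$ is the average of $\cT$ over the disc $k<p$. Integrating (\ref{bound}), we find that at every frequency, and for every black string of this class,
\begin{equation}
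e_s^-\leq e_s\leq1,\qquad e_1^-=12-16\ln2\approx0.91,\qquad e_{1/2}^-=4\ln2-2\approx0.77 . \label{emiss}
\end{equation}
By the two limits above, none of these constants can be improved.

The discreteness of $j$ is also controlled. Let $\cN_s^-$ denote (\ref{Nstring}) with $\cT$ replaced by $\tau_s$. The sum over $j$ of an even function that decreases with $|j|$ differs from its integral by at most its value at $j=0$. Therefore
\begin{equation}
\cN_s^-\leq\cN\leq\frac{p^2}{2\alpha}+\frac p\pi,\qquad \left|\cN_s^--e_s^-\frac{p^2}{2\alpha}\right|\leq\frac p\pi . \label{Nbound}
\end{equation}
Inserted in (\ref{Q}), these inequalities bound the exact luminosity on both sides, for every mass and all rainbow functions.

\subsubsection{Scalars}

We now specialize to the uncharged string (\ref{string}). With $y=r_h/r$ and $q=4\pi T_0/3$, we have $a^2=1-y^3$ and $y'=-q(1-y^3)$. The conformal scalar $\phi=\psi/r$ obeys
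\begin{equation}
-\psi''+(1-y^3)(k^2+q^2y)\psi=p^2\psi, \label{scalar}
\end{equation}
with $y=0$ in the flat region. For all three spins, $\cT$ depends only on $u$ and $c$. If $\psi\simeq e^{-ipx}$ at the horizon, matching to plane waves at $x=0$ gives
\begin{equation}
\cT=\frac{4p^2c}{|\psi'(0)-ipc\,\psi(0)|^2}.
\end{equation}

The potential decays exponentially as $x\to-\infty$. The Volterra equation for $\psi$ then shows that $\psi(0)$ and $\psi'(0)/q$ are continuous in $(p/q,k/q)$, including at the origin. At the origin, (\ref{scalar}) becomes $\partial_y[(1-y^3)\partial_y\psi]=y\psi$, with the regular solution
\begin{equation}
\psi={}_2F_1\!\left(\tfrac13,\tfrac13;1;1-y^3\right)=\frac{\Gamma(1/3)}{\Gamma(2/3)^2}-\frac{3\Gamma(2/3)}{\Gamma(1/3)^2}\,y+O(y^3).
\end{equation}
Hence $\psi'(0)\to3q\,\Gamma(2/3)/\Gamma(1/3)^2$, which is not zero. Using $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$, we find, uniformly in $c$ as $u\to0$,
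\begin{equation}
\cT\simeq u^2\,\tau_0(c),\qquad \tau_0=\frac{3\,\Gamma(1/3)^6}{16\pi^4}\,c . \label{tau0}
\end{equation}
Soft scalars are thus almost completely reflected, unlike soft photons and fermions. We define $\cN_0^-$ by putting $\tau_0$ in (\ref{Nstring}).

\subsubsection{Large and small masses}

Let $M\to\infty$ at fixed $\alpha$ and $\mu$, so that $T_0\to\infty$. Put $w_0=w_1=1$ and $w_{1/2}=1/2$. By (\ref{low}) and (\ref{tau0}), at fixed $p$,
\begin{equation}
\cN\nb\simeq w_s\,\cN_s^-(p)\,u^{1-2s}.
\end{equation}
At fixed $u$, the sum over $j$ is a Riemann sum, and $\cN\simeq e_s(u)\,p^2/2\alpha$. For all $p$ and $T_0$ we also have
\begin{equation}
\cN\nb\leq\text{const}\,(p+p^2/\alpha)\,u^{1-2s}e^{-u/2}. \label{dom}
\end{equation}
This bound justifies taking the following limits under the integral (\ref{Q}).

In class (d), $p$ is bounded, and
\begin{equation}
Q_\lambda\simeq\frac{w_s}{2\pi}\,T_0^{2s-1}\int_0^{E_c}E^\lambda p^{2-\lambda-2s}\,\cN_s^-(p)\,dE . \label{Qd}
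\end{equation}
In class (b), the limit is taken at fixed $u$, and
\begin{equation}
Q_\lambda\simeq\frac{\gamma\,T_0^4}{4\pi\alpha}\left(\frac{T_0}{\mu}\right)^{(\gamma-1)(1+\lambda)}\int_0^\infty u^{3+(\gamma-1)(1+\lambda)}\,e_s(u)\,\nb(u)\,du .
\end{equation}
In class (a), the integrand of (\ref{Qd}) behaves as $p^{1-\lambda-2s}dp$ at large $p$. This leads to three cases.
\begin{enumerate}
\item If $\lambda+2s>2$, the integral converges and (\ref{Qd}) holds. This case is the photon luminosity. When $\alpha\ll\mu$, eqn.~(\ref{Nbound}) reduces it to
\begin{equation}
L\simeq\frac{3-4\ln2}{\sqrt\pi\,n}\,\frac{\Gamma(3/n)}{\Gamma(3/n+1/2)}\,\frac{\mu^3T_0}{\alpha}.
\end{equation}
\item If $\lambda+2s<2$, any bounded range of $p$ contributes $O(T_0^{2s-1})$, which is negligible. The limit at fixed $u$ gives
\begin{equation}
Q_\lambda\simeq\frac{\mu^{3+\lambda}T_0^{1-\lambda}}{2\pi n\alpha}\int_0^\infty u^{-\lambda}\,e_s(u)\,\nb(u)\,du .
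\end{equation}
\item If $\lambda+2s=2$, consider the range $p_1<p<u_1T_0$, with $p_1$ large and $u_1$ small. Modes with $c<c_1$ form a fraction $c_1^2+O(\alpha/p)$ of the total. By (\ref{low}) and (\ref{Nbound}), $2\alpha\cN/p^2$ can therefore be made arbitrarily close to $e_s^-$ throughout this range. By (\ref{dom}), the rest of the integral is $O(T_0^{1-\lambda})$. Hence
\begin{equation}
Q_\lambda\simeq\frac{w_se_s^-\,\mu^{3+\lambda}}{2\pi n\alpha}\,T_0^{1-\lambda}\ln\frac{T_0}{\mu}.
\end{equation}
\end{enumerate}
The resulting mass dependence is collected in TABLE \ref{tab}.

\begin{table}[tb]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
 & \multicolumn{3}{c|}{Luminosity $L$} & \multicolumn{3}{c|}{Mass loss rate $P$}\\\hline
 & $s=0$ & $s=1/2$ & $s=1$ & $s=0$ & $s=1/2$ & $s=1$\\\hline
$\eta=0$ & \multicolumn{3}{c|}{$M^{4/3}$} & \multicolumn{3}{c|}{$M^{4/3}$}\\\hline
$\eta>0$ & const & $\ln M$ & $M^{1/3}$ & $M^{1/3}$ & $M^{1/3}$ & $M^{1/3}\ln M$\\\hline
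$\eta<0,\ n<2$ & \multicolumn{3}{c|}{$M^{2(\gamma+1)/3}$} & \multicolumn{3}{c|}{$M^{(\gamma+3)/3}$}\\\hline
$\eta<0,\ n=2$ & \multicolumn{3}{c|}{$\infty$} & \multicolumn{3}{c|}{$\infty$}\\\hline
$\eta<0,\ n>2$ & $M^{-1/3}$ & const & $M^{1/3}$ & $M^{-1/3}$ & const & $M^{1/3}$\\\hline
\end{tabular}
\caption{Exact scaling of the fluxes per unit length of the uncharged black string as $M\to\infty$. Here $\gamma=2/(2-n)$.}\label{tab}
\end{table}

Finally, let $T_0\ll\alpha,\mu$. Channels with $j\neq0$ require $p>\alpha$, so they are exponentially suppressed. The channel $j=0$ gives $\cN=\tilde e_s(u)\,p/\pi$, where $\tilde e_s=\int_0^1\cT\,d(k/p)$. At fixed $u$, both $v$ and $E/p$ tend to one. Since $T_0^3=27\alpha^3M/16\pi^3$, we find in classes (a), (b) and (d), and also for $\eta=0$,
\begin{equation}
L\simeq P\simeq\frac{27\alpha^3M}{32\pi^5}\int_0^\infty u^2\,\tilde e_s(u)\,\nb(u)\,du . \label{small}
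\end{equation}
The mass therefore decays exponentially, for as long as the horizon remains large in Planck units. Eqn.~(\ref{bound}) gives $\tilde e_1\geq2\pi-16/3\approx0.95$ and $\tilde e_{1/2}\geq4-\pi$. For example, the decay rate due to the two photon polarizations lies between $2\pi-16/3$ and $1$ times $27\zeta(3)\alpha^3/8\pi^5$.

These results differ from the earlier ones in four ways.
\begin{enumerate}
\item In classes (a) and (d), \cite{MWY} found $L\propto M^{1/3}$ for all bosons at large mass. This power is correct for photons. The luminosity in conformal scalars instead saturates in class (a) and decreases as $M^{-1/3}$ in class (d).
\item In class (b), the exponent of $M$ in $L$ is $(8-2n)/[3(2-n)]$, whereas the numerator printed in \cite{MWY} is $8-3n$. In class (c), the luminosity is infinite rather than suppressed. These two differences do not depend on the greybody factors.
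\item The late time law $M\propto t^{-3}$ of \cite{MWY} comes from treating $j$ as continuous, and (\ref{small}) replaces it. Ong \cite{Ong} pointed out, for toroidal horizons, that discreteness should matter at late times, but did not compute its effect.
\item For $\eta=0$, geometric optics has been used for heavy black holes with flat horizons \cite{KV,Ong}. With a transparent boundary it does not become exact as $M\to\infty$. The ratio of the true luminosity to that estimate tends to $\int u^3e_s\nb\,du/\int u^3\nb\,du$, which is less than one. By (\ref{emiss}), the deficit is below $10\%$ for photons and below $23\%$ for fermions.
\end{enumerate}

\section{Conclusion}\label{Sec:C}

We have determined the thermodynamics of static rainbow black holes from their emission spectrum, without choosing a typical energy. The generalized second law holds exactly when a quantum changes the mass by $Ef/g$ and $dS=dM/T_0$. The rainbow functions therefore change the fluxes but leave the area law intact.

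We computed those fluxes with exact greybody factors. For black strings obeying the null energy condition, eqns.~(\ref{emiss}) and (\ref{Nbound}) control the photon and fermion emission for all masses and all rainbow functions. For the AC relation, we obtained the leading behavior for all $\eta$ and $n$, for the Schwarzschild black hole with $T_0\gg\mu$ and for the uncharged string at both ends of its mass range.

The results rest on the spectrum (\ref{occ}), on slow evolution, and on the black hole being described by its mass alone. The black string coefficients also depend on the transparent boundary condition. We have not addressed the final Planckian stage. Eqn.~(\ref{main}) makes $M+\sum Ef/g$ the quantity conserved in exchanges with the black hole. Whether an interacting matter theory with the same conservation law can be built within gravity's rainbow remains open.

\end{document}
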